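\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:\/} }
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\AR}{{\cal A}}
\newcommand{\ER}{{\cal E}}
\newcommand{\HR}{{\cal H}}
\newcommand{\PR}{{\cal P}}
\newcommand{\RR}{{\cal R}}
\newcommand{\SR}{{\cal S}}
\newcommand{\St}{{\mathfrak S}}
\newcommand{\mon}{{\mathfrak m}}
\newcommand{\pl}{\partial}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Which unitary integrals satisfy recursion relations?}
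\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\vspace{1cm}

Adler and van Moerbeke \cite{AvM} found recursion relations, with a fixed number of steps, for the Toeplitz determinants of certain weights with rational logarithmic derivative. Later work has enlarged the list of weights admitting such relations. This paper proves a converse. For weights with finitely many singular points and moderate growth, branched on both sides of the unit circle, we give a necessary and sufficient condition for the existence of recursion relations, of any length and any degree. It consists of one linear identity between the weight and the logarithmic derivatives of its Wiener--Hopf factors. As a consequence, we classify all products of powers of algebraic functions, with logarithm holomorphic on the circle, that admit such relations. We also remove the restriction on the degrees under which the recursion of \cite{AvM} was shown to be rational.

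\setcounter{section}{-1}
\section{Introduction and main results}

For a weight $\rho$ on $S^1$, put
$$
I_n^{(\varepsilon)}=\int_{U(n)}\det\bigl(U^\varepsilon\rho(U)\bigr)dU,\qquad
x_n=(-1)^n\frac{I_n^{(1)}}{I_n},\qquad y_n=(-1)^n\frac{I_n^{(-1)}}{I_n},
$$
where $I_n=I_n^{(0)}$. The integrals are recovered from $I_{n-1}I_{n+1}/I_n^2=1-x_ny_n$.

We say that $\rho$ has a {\em rational recursion} with $\ell+1$ steps if, for large $n$,
\begin{equation}\label{rec}
(x_n,y_n)=G(n;x_{n-1},y_{n-1},\dots,x_{n-\ell},y_{n-\ell}),
\end{equation}
where $G$ is a fixed rational map whose denominators do not vanish at these points. We say that $\rho$ has {\em finite order} if, for some $r$, any $r+1$ of the sequences $(x_{n+j})_n$, $(y_{n+j})_n$, $j\in\Z$, satisfy for large $n$ a nontrivial polynomial relation with constant coefficients.

The second requirement is weak. Since $r+1$ rational functions of $r$ variables are algebraically dependent, it follows from (\ref{rec}). It also holds whenever $x_n,y_n$ are rational in $n$ and in finitely many auxiliary sequences that obey a rational recursion, such as a discrete Painlev\'e or Garnier system.

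The main theorems of \cite{AvM} concern the weights
\begin{equation}\label{avm}
e^{P_1(z)+P_2(1/z)}z^\gamma\prod_{j=1}^2(1-d_jz)^{\gamma_j'}(1-d_j^{-1}z^{-1})^{\gamma_j''},
\qquad \deg P_i=N_i .
\end{equation}
They give polynomial relations for all $N_1,N_2$, and rational recursions when $|N_1-N_2|\le1$. See also Borodin \cite{B} and Chouteau--Tarricone \cite{CT}. Weights with more general rational $\rho'/\rho$ were treated by Forrester--Witte \cite{FW}, Bertola--Gekhtman \cite{BG} and Witte \cite{W}. Branquinho and Rebocho \cite{BR} obtained difference equations for the Laguerre--Hahn class, in which the Carath\'eodory function solves a Riccati equation. All of these are sufficient conditions. We know of no earlier necessary condition that leaves the form of the relations free.

\medbreak\noindent{\bf The criterion:} Consider weights with the following property.
\begin{itemize}
\item[(F)] The function $\log\rho$ is holomorphic near $S^1$ and continues analytically along every path in $\C^*\setminus\Sigma$, for some finite set $\Sigma\subset\C^*$.
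\end{itemize}
Then $I_n\ne0$ for large $n$, by Szeg\H o's theorem. After multiplying by a constant, write
$$
\rho=\rho_+\rho_-,\qquad c:=\rho_+/\rho_-,\qquad \rho_+(0)=\rho_-(\infty)=1,
$$
with $\rho_+$ and $\rho_-$ holomorphic and without zeros for $|z|\le1$ and $|z|\ge1$ respectively.

We call $\rho$ {\em branched on both sides} if it is changed by continuation along some loop in $|z|\le1$, and also along some loop in $|z|\ge1$. We call it {\em tame} if, in sectors at each point of $\Sigma\cup\{0,\infty\}$, every branch of $\rho^{\pm1}$ is bounded by a power of the local parameter.

\begin{theorem}\label{main}
Let $\rho$ satisfy {\rm(F)}, be tame and be branched on both sides. The following are equivalent.

\noindent{\bf(i)} $\rho$ has a rational recursion.

\noindent{\bf(ii)} $\rho$ has finite order.

\noindent{\bf(iii)} There are rational functions $\omega,\psi$ such that
\begin{equation}\label{crit}
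\frac{\rho_+'}{\rho_+}-\frac{\rho_-'}{\rho_-}=\omega+\psi\rho .
\end{equation}
\end{theorem}

The case $\psi=0$ is that of rational $\rho'/\rho$. Section 5.3 shows that there are other solutions. The substance of the theorem is the implication (ii)$\Rightarrow$(iii), and most of it needs no growth condition.

\begin{theorem}\label{nec}
Let $\rho$ satisfy {\rm(F)}, be branched on both sides and have finite order. Then (\ref{crit}) holds with $\omega,\psi$ holomorphic and single-valued on $\C^*\setminus\Sigma$. Moreover, if $\rho^\sigma$ and $\rho^\tau$ are the continuations of $\rho$ along a loop $\sigma$ in $|z|\le1$ and a loop $\tau$ in $|z|\ge1$, then
\begin{equation}\label{test}
(1-\rho/\rho^\sigma)(1-\rho/\rho^\tau)\quad\mbox{is constant}.
\end{equation}
\end{theorem}

\begin{corollary}\label{alg}
Let $\log\rho$ be holomorphic near $S^1$.

\noindent{\bf(i)} Suppose $\rho$ is a finite product of complex powers of algebraic functions. Then $\rho$ has finite order if and only if (\ref{crit}) holds with rational $\omega,\psi$, or one of $\rho_+,\rho_-$ is rational.

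\noindent{\bf(ii)} Suppose $\rho'/\rho$ is algebraic but not rational, and $\rho$ is branched on both sides. If $\rho$ has finite order, then $\rho=e^R\rho_0$, where $R$ is rational and $\rho_0$ is an algebraic weight satisfying (\ref{crit}) with rational $\omega,\psi$.
\end{corollary}

\noindent{\bf Rational relations for all degrees:} The proof of (iii)$\Rightarrow$(i) also gives the following statement, in which (F) is not assumed.

\begin{theorem}\label{direct}
Let $\rho$ be integrable, with all $I_n\ne0$. Suppose $zW\rho'=Q\rho$ as distributions on $S^1$, with polynomials $W\ne0$ and $Q$ of degree $\le m$. Then $\rho$ has a rational recursion with at most $3m+3$ steps.
\end{theorem}

For a weight (\ref{avm}) that is smooth on $S^1$, take $m=N_1+N_2+2$. No condition on $N_1-N_2$ is needed. Where the recursions of \cite{AvM} apply, they are shorter than ours.

\medbreak\noindent{\bf What remains open:} Among weights (F) with algebraic $\rho'/\rho$, we do not decide the products $e^R\rho_0$ with irrational logarithmic derivative in which $R$ is a nonconstant rational function and $\rho_0$ either is as in Corollary \ref{alg}(ii) or has a rational Wiener--Hopf factor. The converse is also not proved for weights that are singular on $S^1$ or have nonzero winding number.

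\medbreak\noindent{\bf Method:} We expand $x_n,y_n$ in exponentials $w^n$, with coefficients in \'Ecalle's algebra of singularities \cite{E,S}. Every polynomial relation survives two operations on this expansion. One is rescaling the exponentials, as in the exponential torus of Ramis \cite{MR}. The other is the Stokes automorphism. So finite order forces the orbit of the expansion to have finite dimension. We compute both operations on the jumps of the associated Riemann--Hilbert problem. The Stokes automorphism brings in a scalar function $\delta$, familiar from Deift--Zhou \cite{DZ}, and the resulting formula resembles that of Delabaere--Dillinger--Pham \cite{DDP}. An argument with divisors then shows that the products of upper and lower jumps must be constant.

\section{Bi-orthogonal polynomials and rational relations}

\subsection{Bi-orthogonal polynomials}

This subsection recalls standard material; see \cite{FW,GC}. Write $[\,\cdot\,]_k$ for the coefficient of $z^k$, and $[\,\cdot\,]_{\ge0}$, etc., for the corresponding parts of a Fourier series. Let $p_n=z^n+\dots+x_n$ and $p_n^*=y_nz^n+\dots+1$ be the polynomials with $[p_n\rho]_k=[p_n^*\rho]_{k+1}=0$ for $0\le k<n$. Then $[p_n\rho]_n=[p_n^*\rho]_0=h_n:=I_{n+1}/I_n$. The vectors
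$$
\pi_n=\binom{p_n}{p_n^*},\qquad
\epsilon^0_n=\binom{[p_n\rho]_{\ge0}}{[p_n^*\rho]_{>0}},\qquad
\epsilon_n^\infty=\rho\pi_n-\epsilon_n^0
$$
solve the Szeg\H o recursion
\begin{equation}\label{szego}
\Phi_n=M_n\Phi_{n-1},\qquad
M_n=\begin{pmatrix}1&x_n\\y_n&1\end{pmatrix}\begin{pmatrix}z&0\\0&1\end{pmatrix},
\end{equation}
and
\begin{equation}\label{eps}
\epsilon_n^0=h_nz^n\binom{1+O(z)}{O(z)},\qquad
\epsilon_n^\infty=h_n\binom{O(1/z)}{1+O(1/z)} .
\end{equation}

Put $U(f)=I+fE_{12}$ and $L(g)=I+gE_{21}$, where the $E_{ij}$ are the matrix units. For a weight (F), the Jost solution
$$\Phi_n=(\epsilon_n^0/\rho_+,\ \epsilon_n^\infty/\rho_-)=:Y_n\diag(z^n,1)$$
satisfies
\begin{equation}\label{RH}
\Phi_nU(c)=(\epsilon_n^0/\rho_+,\ \rho_+\pi_n),\qquad
\Phi_nL(1/c)=(\rho_-\pi_n,\ \epsilon_n^\infty/\rho_-).
\end{equation}
These two matrices are holomorphic inside and outside $S^1$ respectively. Their first rows give
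\begin{equation}\label{WH}
Y_{12}=-[z^ncY_{11}]_{<0},\quad Y_{11}=1-[z^{-n}c^{-1}Y_{12}]_{\ge0},\quad x_n=[z^ncY_{11}]_0 ,
\end{equation}
and their second rows give the dual equations under $z\leftrightarrow1/z$. Iterating, we get $x_n=\sum_{k\ge0}x_n^{(k)}$ for large $n$, where
\begin{equation}\label{neumann}
x_n^{(k)}=\int\Bigl(\frac{u_0\cdots u_k}{v_1\cdots v_k}\Bigr)^n
c(u_0)\prod_{i=1}^k\frac{c(u_i)}{c(v_i)}\frac{u_iv_i}{(v_i-u_{i-1})(v_i-u_i)}
=O(C^k\varrho^{(2k+1)n}).
\end{equation}
The integral is the mean over $|u_i|=\varrho$, $|v_i|=1/\varrho$, with $\varrho<1$ close to $1$. There is a dual series for $y_n$. The entries of $Y_n(z)-I$ have series of the same kind, with one further Cauchy kernel containing $z$.

\subsection{Rational recursion relations}

The Lax equation (\ref{lax}) below is known \cite{FW,BG,BR}. Our task is to eliminate the Lax matrix rationally.

\begin{proposition}\label{elim}
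Let $W\ne0$ be a polynomial and $A$ a polynomial matrix, both of degree $\le m$. Suppose that, for some $n_0$, the operator $zW\pl_z-A$ maps each of $\epsilon_{n_0}^0,\epsilon_{n_0}^\infty$ to a multiple of itself by a scalar Laurent series. Then $\rho$ has a rational recursion with at most $3m+3$ steps.
\end{proposition}

\pf{Proof} Let $\PR_d$ be the space of traceless polynomial matrices $B$ of degree $\le d$ with $[B]_0$ upper triangular and $[B]_d$ lower triangular. Write $B^{ij}$ for the entries, and $e(B)=B^{11}-B^{22}$. Let $A_{n_0}$ be the traceless part of $A$, and define $A_n$ by
\begin{equation}\label{lax}
A_nM_n=M_n\bigl(A_{n-1}+\tfrac12W\diag(1,-1)\bigr).
\end{equation}
Then $zW\pl_z-A_n$ preserves the lines of $\epsilon_n^0$ and $\epsilon_n^\infty$. If $A_n$ is a polynomial of degree $\le m$, this and (\ref{eps}) give $A_n\in\PR_m$. In that case $A_{n+1}$ is a polynomial of degree $\le m$, by (\ref{lax}). So all $A_n$ lie in $\PR_m$.

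Put $\lambda_n=[e(A_n)]_0$ and $\tilde\lambda_n=[e(A_n)]_m$. The extreme coefficients of (\ref{lax}) give
\begin{equation}\label{ends}
\begin{array}{lll}
\lambda_n=\lambda_{n-1}+[W]_0,&[A_n^{12}]_0=-\lambda_nx_n,&[A_{n-1}^{21}]_1=-\lambda_ny_n,\\[1mm]
\tilde\lambda_n=\tilde\lambda_{n-1}+[W]_m,&[A_n^{21}]_m=\tilde\lambda_ny_n,&[A_{n-1}^{12}]_{m-1}=\tilde\lambda_nx_n .
\end{array}
\end{equation}
If $\lambda_n\equiv0$, divide $W$ and $A_n$ by $z$ and lower $m$. If $\tilde\lambda_n\equiv0$, just lower $m$. Thus we may assume $\lambda_n\tilde\lambda_n\ne0$ for large $n$.

Call a solution of $B_jM_j=M_jB_{j-1}$ on an interval of integers a {\em chain}. Formulae (\ref{ends}), with $W=0$, apply to chains in $\PR_d$. They give two reductions, valid after removing both ends of the interval:
$$
[e(B)]_0=0\ \Rightarrow\ B/z\in\PR_{d-1},\qquad [e(B)]_d=0\ \Rightarrow\ B\in\PR_{d-1}.
$$
Let $s=\lfloor3m/2\rfloor+1$. {\em We claim that, for large $n$, every chain $B\ne0$ in $\PR_m$ on $[n-2s,n]$ extends in $\PR_m$ to $n+1$.}

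By (\ref{lax}), $\nabla B_j:=zWB_j'-[A_j,B_j]$ is a chain in $\PR_{2m}$. So $C=[B,\nabla B]$ is a chain in $\PR_{3m}$. Neither reduction can be applied $s$ times to $B$, because $s>m$. If $C\ne0$, at least one of them cannot be applied $s$ times to $C$, because $2s>3m$. At the midpoint, the lowest (or the highest) coefficients of $B$ and $C$ would then be traceless, invertible and triangular of the same type. This contradicts $\tr BC=0$.

Hence $C=0$, and $\nabla B$ is a scalar multiple of $B$. The same holds for $B_{n+1}:=M_{n+1}B_nM_{n+1}^{-1}$, which is a polynomial of degree $\le m$. Divide $B$ by a power of $z$ to get $\bar B$ with $\bar B(0)$ invertible and upper triangular at the midpoint. Then
$$\nabla\bar B=\tfrac12zW(\log\det\bar B)'\,\bar B .$$
If $\bar B_{j-1}$ is regular and upper triangular at $0$, then $\bar B_j$ is regular at $0$, and this identity gives $[A_j(0),\bar B_j(0)]=0$. Since $\lambda_j\ne0$, the matrix $\bar B_j(0)$ is upper triangular. By induction $B_{n+1}(0)$ is upper triangular. The dual argument at $\infty$ completes the proof of the claim.

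Now regard (\ref{lax}) on $[n-2s,n]$, together with the values $\lambda_n,\tilde\lambda_n$, as a linear system for $A_{n-2s},\dots,A_n\in\PR_m$. Its coefficients are polynomials in $n$ and in $x_j,y_j$, $n-2s<j\le n$. By the claim, the dimension of its kernel is nondecreasing in $n$, so its rank is eventually constant. By the claim and (\ref{ends}), all its solutions have the same $[A_n^{21}]_1$ and $[A_n^{12}]_{m-1}$.

Choose generic constant combinations of the equations, and a generic constant subspace of the unknowns, so as to get a square system of that rank. It is invertible for all large $n$, since this is a countable set of nonempty open conditions. Cramer's rule and the last column of (\ref{ends}) now give $x_{n+1},y_{n+1}$. \qed

\pf{Proof of Theorem \ref{direct}} The series $F=[\rho]_{\ge0}$ and $F=-[\rho]_{<0}$ give the same value of $R=zWF'-QF$. So $R$ is a polynomial of degree $<m$. The vectors $\epsilon_0^0$ and $-\epsilon_0^\infty$ equal $\binom{F}{F-h_0}$ for these two choices of $F$. Both are killed by $zW\pl_z-A$, where $A=\binom11(Q+R/h_0,\ -R/h_0)$. \qed

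\pf{Proof of (iii)$\Rightarrow$(i) in Theorem \ref{main}} Identity (\ref{crit}) is equivalent to each of
\begin{equation}\label{crit2}
c'-\omega c=\psi\rho_+^2,\qquad (1/c)'+\omega/c=-\psi\rho_-^2 .
\end{equation}
Fix a large $n_0$, let $\Phi=\Phi_{n_0}$, and put $B=(\Phi'+\omega\Phi E_{11})\Phi^{-1}$. In terms of $\Psi=\Phi U(c)$,
$$B=\bigl(\Psi'+\Psi(\omega E_{11}-\psi\rho_+^2E_{12})\bigr)\Psi^{-1}.$$
By (\ref{RH}), $B$ is meromorphic for $|z|\le1$. Using $\Phi L(1/c)$, we see that it is meromorphic for $1\le|z|\le\infty$. So $B$ is rational, and $\pl_z-B$ preserves the lines of both columns of $\Phi$. Choose $W$ so that $A=zWB$ is a polynomial, and apply Proposition \ref{elim}. \qed

\section{Exponential expansions}

In Sections 2--4, up to the end of the proof of Theorem \ref{nec}, $\rho$ satisfies the hypotheses of that theorem, and $r$ is the integer in the definition of finite order.

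\subsection{The ring of expansions}

Let $\Gamma\subset\C^*$ be the group generated by $\Sigma$. A {\em direction} is a real number $\theta$ with $\cos\theta\ne0$. The {\em spiral} through $w$ is the oriented curve $w\exp(\R e^{i\theta})$. Its two halves are the {\em ray} and the {\em backward ray} from $w$. A direction is {\em generic} if no spiral contains two points of $\Gamma$. All but countably many directions are generic.

Consider sequences $a_n$ of at most exponential growth, defined for $n\to+\infty$ if $\cos\theta<0$, and for $n\to-\infty$ if $\cos\theta>0$. Let $\AR_\theta$ be the ring of these sequences, modulo those that decay faster than every exponential. This ring is reduced, and its shift-invariant elements are the complex constants. An element of $\AR_\theta$ is the same as a generating function $\sum a_nz^{-n}$, modulo functions holomorphic on $\C^*$. Let $\HR_\theta\subset\AR_\theta$ consist of the elements whose generating function continues along every path in $\C^*$ that avoids some finite subset of $\Gamma$.

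If $G=G_++G_-$ is the Laurent splitting of a function on a circle, and $G$ continues along all paths avoiding a finite set, then so do $G_\pm$. Indeed, each time a path crosses the circle, one replaces $G_\pm$ by $G-G_\mp$. In particular:
\begin{itemize}
\item[($*$)] The function $\log c$ continues along all paths in $\C^*\setminus\Sigma$. Near any point of the sphere, each of its branches is a holomorphic function plus an integer combination of branches of $\log\rho$. Two of its branches differ by such a combination.
\end{itemize}
Lemma \ref{isotopy} in the Appendix shows that the sequences $x^{(k)},y^{(k)}$ of (\ref{neumann}) lie in $\HR_\theta$ for $\cos\theta<0$. Applied to the product of two generating functions, it also gives Hadamard's theorem that $\HR_\theta$ is a ring.

We use \'Ecalle's algebra $\SR$ of singularities \cite{E}, \cite[Section 3]{S}. An element $\phi$ is a germ of holomorphic function near $\zeta=0$ on the Riemann surface of $\log\zeta$, called a {\em major}, taken modulo $\C\{\zeta\}$. The difference of two consecutive branches of the major is the {\em minor}. For each real $\theta$, $\phi$ defines a germ of hyperfunction on $\R e^{i\theta}$, supported on $\R_+e^{i\theta}$ and equal to the minor away from $0$. The fact we quote is that convolution of these hyperfunctions makes $\SR$ a commutative algebra, whose product does not depend on $\theta$. Its unit is the Dirac mass, and the monodromy $\mon$ is an automorphism.

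Let $\SR[\Gamma]$ be the ring of finite sums $\sum_{w\in\Gamma}w^n\phi_w$, with $w^n$ a formal symbol. The shift $\Lambda$ multiplies $\phi_w$ pointwise by $we^\zeta$. If the minor of $\phi$ continues along $\R_+e^{i\theta}$, then $\phi$ is a hyperfunction on that whole half-line, and we put
$$
s_\theta(w^n\phi)=w^n\int_{\R_+e^{i\theta}}e^{n\zeta}\phi(\zeta)\,d\zeta\ \in\AR_\theta .
$$
Modulo any given exponential, this is computed by cutting off $\phi$ far from $0$. By Mittag-Leffler's theorem, these truncations come from a single element of $\AR_\theta$. Its generating function is holomorphic off the ray from $w$, and its jump there is $\phi$, up to a fixed constant factor. The map $s_\theta$ is multiplicative and commutes with the shift. It does not change when $\theta$ moves through a sector in which the minor is holomorphic.

Let $\RR\subset\SR[\Gamma]$ consist of the sums whose minors continue along every path on which $e^\zeta$ avoids some finite subset of $\Gamma$. For a given element of $\RR$, the singular directions form a discrete set. So the lateral limits $s_{\theta\pm0}$ are defined on $\RR$ for every direction.

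\begin{lemma}
$\RR$ is a reduced ring, and $s_{\theta\pm0}:\RR\to\HR_\theta$ are ring isomorphisms.
\end{lemma}

\pf{Proof} Let $\theta$ be generic. Crossing a ray adds a minor to the generating function, so $s_\theta\RR\subset\HR_\theta$. Conversely, a generating function in $\HR_\theta$ is holomorphic off finitely many disjoint rays. Its singularities at their initial points give the unique preimage.

The product of $s_\theta(w^n\phi)$ and $s_\theta(\tilde w^n\tilde\phi)$ lies in $\HR_\theta$, and its only jump is the convolution of $\phi$ and $\tilde\phi$. So that convolution lies in $\RR$. Finally, for any direction $\theta$, the images and preimages of a given element are constant for directions slightly above $\theta$, and also for directions slightly below. \qed

We thus have the following maps, which respect products and commute with $\Lambda$:
$$
\St_\theta=s_{\theta-0}^{-1}s_{\theta+0},\qquad
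\T_\mu(w^n\phi)=\mu^{\nu(w)}w^n\phi .
$$
Here $\mu$ is an indeterminate, and $\nu:\Gamma\to\Z$ is a fixed homomorphism such that
\begin{equation}\label{nu}
\nu(p)>\nu(q)\quad\mbox{whenever } |p|<|q|,\quad p,q\in\Sigma\cup\{1\}.
\end{equation}
To find $\nu$, approximate $-\log|\cdot|$ by a homomorphism with rational values and clear denominators.

\subsection{The expansion of $x_n,y_n$ and its orbit}

Fix a generic direction $\theta_0$ with $\cos\theta_0<0$. In (\ref{neumann}), move the $u$-contours towards the rays from the points $a\in\Sigma$ with $|a|<1$. Move the $v$-contours towards the backward rays from the points $b\in\Sigma$ with $|b|>1$. This shows that the exponents $w$ in $s_{\theta_0}^{-1}x^{(k)}$ are products of $2k+1$ factors $a$ or $1/b$. The same holds for $y^{(k)}$. So $\nu(w)\ge2k+1$, and we may define
$$
X_0=\sum_{k\ge0}\T_T\,s_{\theta_0}^{-1}(x^{(k)},y^{(k)})\in(T\RR[[T]])^2 .
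$$

Every polynomial relation $P=0$ between shifts of $x_n,y_n$ holds for $X_0$. Indeed, $P$ evaluated on the partial sums $k<K$ is $O(\varrho^{2Kn})$. The corresponding element of $\RR$ therefore has no component with $|w|>\varrho^{2K}$. Now let $K\to\infty$.

Call $X=(x,y)$ {\em admissible} if it is obtained from $X_0$ by finitely many maps $\St_\theta^{\pm1}$ and $\T_{\mu_i}$, with a new indeterminate $\mu_i$ each time. Its components lie in $T\RR[\mu^{\pm1}][[T]]$, and it satisfies all the relations $P=0$. Put $\OO=\C[\mu^{\pm1}][[T]]$ and $\pl_i=\pl/\pl\mu_i$.

\begin{lemma}\label{rank}
If $X$ is admissible, any $r+1$ of the vectors $\pl_iX$ are linearly dependent over $\OO$.
\end{lemma}

\pf{Proof} Let $u_0,\dots,u_r$ be shifts of components of $X$, and let $J=\det(\pl_iu_j)$. Suppose $JP(u)=0$ for a polynomial $P$. Apply $\pl_i$, multiply by $J$ and use Cramer's rule. This gives $J^3P_j(u)=0$ for each partial derivative $P_j$. Since $\RR$ is reduced, $JP_j(u)=0$. Starting from a relation between the $u_j$, and differentiating until we reach a nonzero constant, we obtain $J=0$.

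So all minors of size $r+1$ of the matrix $(\pl_i\Lambda^kX)$ vanish. Bordering a nonzero minor of maximal size gives $c_i\in\RR[\mu^{\pm1}][[T]]$, not all zero, with $\sum c_i\Lambda^k\pl_iX=0$ for all $k\in\Z$. By Lemma \ref{disjoint}, applied to each coefficient, $\sum c_i\otimes\pl_iX=0$. To the first factor, apply a linear form on $\RR$ that does not kill all the $c_i$. \qed

\section{The jumps of an expansion}

Analytic statements about series in $T,\mu$ are meant coefficientwise. In the proofs we truncate at an arbitrary power of $T$. Then only a finite set $Z$ of points, $\Sigma\subset Z\subset\Gamma$, and a discrete set of exceptional directions are involved. The left side of a spiral is called its upper side. Arrows $\up,\dn$ denote values on the upper and lower side, or continuation along that side.

\subsection{Definition of the jumps}

Let $X=(x,y)$ be admissible. With $\Phi=Y\diag(z^n,1)$, the recursion (\ref{szego}) reads
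\begin{equation}\label{formal}
\begin{array}{ll}
(1-\Lambda^{-1})Y_{11}=z^{-1}x\Lambda^{-1}Y_{21},&(1-z\Lambda^{-1})Y_{12}=x\Lambda^{-1}Y_{22},\\[1mm]
(1-z^{-1}\Lambda^{-1})Y_{21}=y\Lambda^{-1}Y_{11},&(1-\Lambda^{-1})Y_{22}=zy\Lambda^{-1}Y_{12}.
\end{array}
\end{equation}
We solve this order by order, with $Y=I+O(T)$ and coefficients in $\SR[\Gamma]$. We require $Y$ to be holomorphic in $z\in\C^*\setminus Z$, in the sense that it locally has majors holomorphic in $(z,\zeta)$.

Each step is a division by $1-z^kw^{-1}e^{-\zeta}$, with $k=0,\pm1$. The quotient is unique unless $k=0$ and $w=1$. In that case, local quotients differ by holomorphic multiples of the unit, and a global one exists by Mittag-Leffler's theorem. So $Y$ exists. It is unique up to a diagonal right factor with holomorphic scalar entries. Also, $\det Y$ solves an equation that does not contain $z$. So it is a holomorphic scalar times an element independent of $z$.

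For nonexceptional $\theta$, the only obstacle to continuing the minors along $\R_+e^{i\theta}$ is a zero of $1-z^{\pm1}w^{-1}e^{-\zeta}$. Hence
$$\Phi^\theta=s_\theta(Y)\diag(z^n,1)$$
solves (\ref{szego}) for the sequences $s_\theta X$. Its second column is holomorphic off the rays from $Z$, and its first column is holomorphic off the backward rays. This means that the truncated integrals are holomorphic, with errors locally uniform in $z$. Two such solutions for the same sequences differ by a right factor independent of $n$. That factor is holomorphic in $z$, being a locally uniform limit as $|n|\to\infty$.

Turning $\theta$ slightly continues $\Phi^\theta$ across each ray, from either side. One column and the determinant do not jump. Therefore
\begin{equation}\label{jumps}
\begin{array}{ll}
\Phi^\theta_\dn=\Phi^\theta_\up U(f_p)&\mbox{on the ray } z=pe^{\eta},\\[1mm]
\Phi^\theta_\dn=\Phi^\theta_\up L(g_p)&\mbox{on the backward ray } z=pe^{-\eta},
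\end{array}
\qquad\arg\eta=\theta .
\end{equation}
We call $f_p,g_p$ the {\em jumps} of $X$. They have values in $T\OO$, and are holomorphic in $\eta$ in each sector between exceptional directions. Changing $Y$ multiplies all $f_p$, and divides all $g_p$, by the same single-valued function of $z$.

\begin{lemma}\label{germ}
Each jump extends holomorphically to a neighbourhood of $\eta=0$ on the Riemann surface of $\log\eta$. The jumps of $\T_\mu X$ are $\mu^{\nu(p)}f_p$ and $\mu^{-\nu(p)}g_p$.
\end{lemma}

\pf{Proof} By duality it is enough to treat $f_p$. Write $Y=\sum w^nY_w$ and $z=pe^\eta$. Let $\theta=\arg\eta$ be generic, and compare the jumps of the generating functions on the two sides of
$$(s_{\theta+0}-s_{\theta-0})Y_{12}=f_p\,z^ns_\theta Y_{11}.$$
We find that the minor of $Y_{12,p}$ jumps across $\eta[1,\infty)$ by the hyperfunction
\begin{equation}\label{bridge}
f_p(\eta)\,Y_{11,1}(\zeta-\eta).
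\end{equation}
Since $\T_\mu Y$ solves (\ref{formal}) for $\T_\mu X$, the second assertion follows.

Now let $\eta$ be small, with arbitrary real argument. The second column of $Y$ is built by convolutions with elements independent of $z$, and by divisions. For small $\zeta\ne0$, the divisors vanish only at $\zeta=\eta$. So the minors of this column are holomorphic in $(\eta,\zeta)$ off the cut $\eta[1,\infty)$, and they continue across the open cut from either side.

We have $Y_{11,1}=1+O(T)$, and argue by induction on the order in $T$. Subtract the lower order terms in (\ref{bridge}). For generic $\arg\eta$, the next coefficient of $f_p(\eta)$, times the Dirac mass at $\eta$, is then the jump of a function $H(\eta,\zeta)$ with the properties just described. So $H$ is single-valued near $\zeta=\eta$, with at most a simple pole, for a dense set of $\eta$. By continuity this holds for all $\eta$. The residue gives the required extension. \qed

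We shall use the following remark twice. Suppose $Y$ and $Y^\sharp$ solve (\ref{formal}) in $\AR_\theta$ for the same sequences. Suppose the entries of $Y^{\pm1}$ and $Y^\sharp$ are transforms of hyperfunctions on spirals through $\Gamma$, and $z$ lies on none of these spirals. Then
\begin{equation}\label{diag}
Y^{-1}Y^\sharp\mbox{ is diagonal and independent of }n.
\end{equation}
Indeed, the diagonal entries are shift-invariant. The other two are constant multiples of $z^{\pm n}$, and their generating functions have no pole at $z^{\pm1}$.

\begin{lemma}\label{base}
For $X=X_0$, one can choose $Y$ with the following jumps. For $p\in\Sigma$, $|p|<1$, $f_p$ is $T^{\nu(p)}(c_\up-c_\dn)$ on the ray of direction $\theta_0$. For $p\in\Sigma$, $|p|>1$, $g_p$ is $T^{-\nu(p)}(c_\up^{-1}-c_\dn^{-1})$ on the backward ray. All other jumps vanish.
\end{lemma}

\pf{Proof} All exponents of $X_0$ have $|w|<1$, so the case $w=1$ does not arise in solving (\ref{formal}). Then $Y_w$ is homogeneous of degree $\nu(w)$ in $T$. By (\ref{bridge}) and its dual, the jumps are homogeneous of the stated degrees.

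At $T=1$, the series $s_{\theta_0}Y$ converges modulo every exponential. It solves (\ref{formal}) for the actual sequences $x_n,y_n$. So does the matrix $Y_n(z)$ of Section 1.1. Moving the contours as in Section 2.2 continues that matrix in $z$, and shows that (\ref{diag}) applies. Both solutions tend to $I$, so they agree. The jumps can now be read from (\ref{RH}). \qed

\subsection{The Stokes automorphism}

A {\em $\Sigma$-function} is a series each of whose coefficients continues along all paths avoiding a finite subset of $\Gamma$, with no branch having monodromy around a point of $\Gamma\setminus\Sigma$.

Fix a direction $\theta$, and order the points of each spiral by its orientation. The points of $\Sigma$ cut the spiral into open intervals $I$. For each of them put
$$
f_I=\sum_{p<I}f_p^\up,\qquad g_I=\sum_{q>I}g_q^\dn,\qquad F_I=f_Ig_I,
$$
where the germs are taken at $\arg\eta=\theta$ and continued to $I$. For $\hat X=\St_\theta X$ we use the opposite sides:
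$$
\hat f_I=\sum_{p<I}\hat f_p^\dn,\qquad \hat g_I=\sum_{q>I}\hat g_q^\up .
$$

\begin{proposition}\label{wall}
The jumps of an admissible $X$ are $\Sigma$-functions, and they vanish for $p\notin\Sigma$. There is a function $\delta=1+O(T)$, holomorphic off the spirals through $Z$, such that on every interval
\begin{equation}\label{W}
\delta_\up=(1+F_I)\delta_\dn,\qquad
\hat f_I=\frac{f_I}{\delta_\up\delta_\dn},\qquad
\hat g_I=g_I\,\delta_\up\delta_\dn .
\end{equation}
In particular $\hat f_I\hat g_I=F_I$.
\end{proposition}

\pf{Proof} We first prove (\ref{W}) with $Z$ in place of $\Sigma$. The matrices $\Phi^{\theta+0}$ and $\hat\Phi^{\theta-0}$ solve the same recursion. By (\ref{diag}) and continuity, $\hat\Phi^{\theta-0}=\Phi^{\theta+0}D$ off the spirals, with $D$ diagonal. The function $\det D$ does not jump. Multiplying $\hat Y$ by a scalar, we may take $D=\diag(\delta,1/\delta)$.

Near a point of $I$, and for small $\varepsilon>0$, the matrix $J=(\Phi^{\theta+\varepsilon})^{-1}\hat\Phi^{\theta-\varepsilon}$ is holomorphic. For the direction $\theta+\varepsilon$, the rays pass above this point and the backward rays pass below it. For $\theta-\varepsilon$ the opposite holds. So (\ref{jumps}) gives
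$$
J=U(-f_I)D_\up L(\hat g_I)\ \mbox{ above }I,\qquad
J=L(g_I)D_\dn U(-\hat f_I)\ \mbox{ below }I .
$$
These are the two Gauss factorizations of $J=I+O(T)$, so all the factors continue across the interval. Comparing entries gives (\ref{W}).

The first assertion holds for $X_0$, by Lemma \ref{base} and ($*$). It is preserved by $\T_\mu$, by Lemma \ref{germ}. Suppose it holds for $X$. Then $f_I,g_I$ are the same $\Sigma$-functions on the two sides of a point of $Z\setminus\Sigma$. Crossing an interval multiplies $\delta$ by $(1+F_I)^{\pm1}$, so $\delta_\up$ and $\delta_\dn$ are $\Sigma$-functions. By (\ref{W}), so are $\hat f_I,\hat g_I$, and they too are unchanged at the points of $Z\setminus\Sigma$. The jumps $\hat f_p,\hat g_p$ are their differences on adjacent intervals, so the assertion holds for $\hat X$. Formulae (\ref{W}) can be solved for $f_I,g_I$, and the same argument then applies to $\St_\theta^{-1}$. \qed

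Consider all products $f(z)g(z)$, where $z\notin\Gamma$, $f$ is any branch of some $f_p$, and $g$ is any branch of some $g_q$. They do not depend on the choice of $Y$. Let $B(X)\subset\OO$ be the $\C$-algebra they generate, and $K(X)$ its field of fractions.

\begin{lemma}\label{field}
We have $K(\St_\theta X)=K(X)$. This field is finitely generated over $\C$, of transcendence degree at most $r+1$.
\end{lemma}

\pf{Proof} Any two branches of $\delta$ at $z$ differ by a product of branches of the functions $(1+F_I)^{\pm1}$. So (\ref{W}) gives $K(\hat X)\subset K(X)$, and the reverse inclusion follows in the same way. Starting from Lemma \ref{base}, we get $K(X)\subset\C(T,\mu)$ by induction. So $K(X)$ is finitely generated.

By Lemma \ref{rank}, any $r+1$ of the $\pl_i$ have a nontrivial $\OO$-linear combination $\xi$ with $\xi X=0$. Then $\xi Y$ solves (\ref{formal}), so $\xi Y=YD$ with $D(z)$ diagonal, scalar-valued and single-valued. By (\ref{jumps}), $\xi f=(D_{22}-D_{11})f$ and $\xi g=(D_{11}-D_{22})g$ for all branches. So $\xi$ kills $B(X)$. The Jacobian of the generators with respect to $\mu$ thus has rank at most $r$, and the bound follows. \qed

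\section{Proof of the main theorem}

\subsection{Products of jumps are constant}

\begin{proposition}\label{key}
For every admissible $X$, every direction $\theta$ and every interval $I$, the function $F_I$ is independent of $z$.
\end{proposition}

\pf{Proof} Apply to $X$ a finite word in the maps $\T_{\mu}$ and $\St_\theta^{-1}\T_{\mu}\St_\theta$, with new indeterminates. Setting these equal to $1$ gives back $X$, so it is enough to treat the new family. By Lemma \ref{field}, we may therefore assume that no further word increases the transcendence degree of $K=K(X)$.

Setting $\mu=1$ then gives a surjection $B(\T_\mu X)\to B(X)$ between domains of the same finite transcendence degree. It is therefore an isomorphism. Thus $B(X)$ is graded, and a product of branches of $f_p$ and $g_q$ has degree $\nu(p)-\nu(q)$. Let $\ER$ be the derivation of $K$ that multiplies homogeneous elements by their degree. In the same way, $B(\hat X)$ is graded, and gives a second derivation $\hat\ER$ of $K$. Choose a smooth affine variety $V$ with function field $K$, on which both derivations are regular vector fields.

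Let $F$ be the value of any branch of any $F_I$. By (\ref{nu}), $F$ is a sum of eigenvectors of $\ER$ whose eigenvalues are nonzero and have the same sign. Since $F_I=\hat f_I\hat g_I$, this also holds for $\hat\ER$. We need two consequences.

\smallbreak\noindent{\bf(a)} {\em If $1+F$ vanishes on a prime divisor $D\subset V$, then every nonzero eigenvector of $\ER$ or of $\hat\ER$ in $K$ has order $0$ along $D$.}

Let $k$ run through the eigenvalues occurring in $F$. Then $\prod_k(\ER-k)(1+F)$ is a nonzero constant. If $\ER$ were tangent to $D$, this constant would vanish on $D$. So $\ER$ is not tangent to $D$. It then lowers by one the order of every function of nonzero order along $D$, and such a function cannot be an eigenvector. The same argument applies to $\hat\ER$. Note that, as a result, all values of all branches of the $F_I$ are regular along $D$.

\smallbreak\noindent{\bf(b)} {\em If, for uncountably many $z$, a branch $1+F(z)$ vanishes on no divisor of $V$, then it is independent of $z$.}

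The coordinate ring of $V$ lies in $B(X)[1/\Delta]$ for some $\Delta\in B(X)\setminus\{0\}$. So $1+F(z)$ divides a power of $\Delta$ in $B(X)$. Map $B(X)$ to $K[\mu^{\pm1}]$ by the grading. The image of $1+F(z)$ is a polynomial in $\mu$ or in $1/\mu$, of bounded degree and with constant term $1$. Its roots are among the roots of the image of $\Delta$. So $F(z)$ takes only finitely many values at these points $z$. Being holomorphic, it is constant.

\smallbreak
Now suppose some $F_I$ on our spiral is nonzero. Let $p$ be the first point of the spiral with $f_p\ne0$, and let $I_0,I_1$ be the intervals just before and just after $p$. On $I_1$, (\ref{W}) gives
$$
\hat f_p=\frac{f_p(1+F_{I_1})}{\delta_\up^2}=\frac{f_p}{(1+F_{I_1})\delta_\dn^2}.
$$
Continue the first expression along the upper side, and the second along the lower side, to any interval $I$. Dividing, we get
\begin{equation}\label{M}
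\frac{\hat f_p^\up}{\hat f_p^\dn}=\frac{f_p^\up}{f_p^\dn}\cdot
\frac{(1+F_{I_1}^\up)(1+F_{I_1}^\dn)}{(1+F_I)^2}.
\end{equation}
For all but countably many $z\in I$, the ratio $f_p^\up/f_p^\dn$ is a nonzero element of $K$ killed by $\ER$. To see this, multiply its numerator and denominator by a nonzero value of some $g_q$. Likewise $\hat f_p^\up/\hat f_p^\dn$ is killed by $\hat\ER$.

First take $I=I_0$, where $F_I=0$. If $1+F_{I_1}^\up(z)$ vanished on a divisor, then by (a) the left side of (\ref{M}) would have order $0$ there, and the right side would have positive order. So by (b), $F_{I_1}$ is constant, and $1+F_{I_1}$ vanishes on no divisor.

Now take any $I$. If $1+F_I(z)$ vanished on a divisor, all the other factors in (\ref{M}) would have order $0$ there, which is impossible. By (b), $F_I$ is constant. \qed

\subsection{The logarithmic derivative of the jumps}

Say that a function continued along a spiral is {\em unbranched} at a point if its continuations above and below that point agree. We need one algebraic fact.
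\begin{itemize}
\item[($**$)] Let $A,B$ be nonzero Laurent polynomials in $\mu$ over a differential field of characteristic $0$, with $(AB)'=0$. Then $A'/A=-B'/B$ is independent of $\mu$.
\end{itemize}
Indeed, the roots of $AB$ are algebraic over the constants, so they are constants. Hence $A$ divided by its leading coefficient has constant coefficients.

\begin{lemma}\label{pair}
Let $X$ be admissible. Let $p<q$ lie on a spiral, with $f_p\ne0$ and $g_q\ne0$. Then $f_p'/f_p$ is unbranched at all points between $p$ and $q$, and equals $-g_q'/g_q$ on that arc.
\end{lemma}

\pf{Proof} Apply Proposition \ref{key} and ($**$) to $\T_\mu X$. Distinct points of $\Sigma$ on the spiral carry distinct powers of $\mu$. So $f_p^\up$ and $g_q^\dn$ have opposite logarithmic derivatives on every interval between $p$ and $q$. The first is continued above the intermediate points, and the second below them. \qed

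Let $X$ be admissible, and consider $\St_\theta\T_\mu X$. By Proposition \ref{key}, $\delta$ jumps by constant factors, so $\delta'/\delta$ is single-valued. Use the subscripts $-$ and $+$ for the quantities $f_I,g_I,F_I$ of $\T_\mu X$ on the intervals before and after a point $p$. By (\ref{W}), the jumps of $\St_\theta\T_\mu X$ at $p$ are $\delta_\dn^{-2}\varphi_p$ and $\delta_\up^2\gamma_p$, where
\begin{equation}\label{new}
\varphi_p=\frac{\mu^{\nu(p)}f_p+f_-^\up}{1+F_+}-\frac{f_-^\dn}{1+F_-},\qquad
\gamma_p=\frac{\mu^{-\nu(p)}g_p+g_+^\dn}{1+F_-}-\frac{g_+^\up}{1+F_+}.
\end{equation}
The denominators do not depend on $z$. Apply Lemma \ref{pair} to this new family in the direction $\theta+\pi$, and then use ($**$). We obtain:
\begin{itemize}
\item[($\dagger$)] If $p<q$, $\gamma_p\ne0$ and $\varphi_q\ne0$, then $\gamma_p$ and $\varphi_q$ have opposite logarithmic derivatives on the arc between $p$ and $q$, and these are independent of $\mu$. Here $\varphi_q$ is brought to the arc along the upper side of $q$.
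\end{itemize}

Call $p$ a {\em centre} of $X$ if $f_p$ and $g_p$ are nonzero, and $f_p'/f_p=-g_p'/g_p$ is single-valued near $p$.

\begin{lemma}\label{centre}
If $p$ is a centre of an admissible $X$, then $\varpi=f_p'/f_p$ is unbranched at every point of every ray from $p$.
\end{lemma}

\pf{Proof} Let $q>p$ be a point of $\Sigma$, and assume by induction that $\varpi$ is unbranched between $p$ and $q$. If some point beyond $q$ has a nonzero jump $g$, Lemma \ref{pair} shows that $\varpi$ is unbranched at $q$. So we may assume $F_+=0$ at $q$.

Let $D=\pl_z-\varpi^\up$ on the interval after $q$. Lemma \ref{pair}, applied to $f_q$ and $g_p$ in the direction $\theta+\pi$, gives $Df_q=0$. Next expand $\gamma_p$ at $\mu=\infty$ if $\nu$ increases along the spiral, and at $\mu=0$ otherwise. Its leading term is $\mu^{-\nu(p)}g_p$. So $\gamma_p\ne0$, and if its logarithmic derivative is independent of $\mu$, it equals $-\varpi$. By ($\dagger$), $D\varphi_q=0$. Now (\ref{new}) at $q$ gives
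$$D\bigl(f_-^\up-f_-^\dn/(1+F_-)\bigr)=0 .$$
If $F_-=0$, take the coefficient of $\mu^{\nu(p)}$. If $F_-\ne0$, then $f_-$ is a nonzero constant multiple of $f_p$, by Lemma \ref{pair}. Since $Df_p^\up=0$, we get $Df_p^\dn=0$ in both cases. This says that $\varpi^\dn=\varpi^\up$. \qed

\pf{Proof of Theorem \ref{nec}} Take the jumps of $X_0$ from Lemma \ref{base}. Since $\rho$ is branched on both sides, some $f_a$ with $|a|<1$ and some $g_b$ with $|b|>1$ are nonzero. Choose a spiral running from $a$ to $b$, and let $\theta$ be its direction. Let $p$ be its first point with $f_p\ne0$, and $q$ its last point with $g_q\ne0$. Then $|p|<1<|q|$, and $g_p=f_q=0$.

Put $\omega=f_p'/f_p$, which does not depend on $T$. By Lemma \ref{pair}, $\omega$ is unbranched between $p$ and $q$, and $f_pg_q$ is a nonzero constant. So $\omega$ continues holomorphically along all paths in $\C^*\setminus\Sigma$.

For $X_1=\St_\theta\T_\mu X_0$, formula (\ref{new}) gives
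$$\varphi_q=\kappa\bigl(f_p^\up-f_p^\dn/(1+F_-)\bigr),$$
where $\kappa\ne0$ is independent of $z$. Here $F_-$ is nonzero, so it does depend on $\mu$. Hence $\varphi_q\ne0$, and likewise $\gamma_p\ne0$. By ($\dagger$), $\varphi_q'/\varphi_q$ is independent of $\mu$. This forces $f_p^\dn/f_p^\up$ to be constant, so $\omega$ is unbranched at $q$. The same argument with $\gamma_p$ shows that it is unbranched at $p$.

Thus $p$ and $q$ are centres of $X_1$, with logarithmic derivative $\omega-2\delta'/\delta$. By Lemma \ref{centre}, $\omega$ is unbranched along all rays from $p$ and from $q$.

Pass to the plane of $\log z$. The arc from $p$ to $q$ lifts to a segment $[\log p,\log q]$, and rays become nonvertical half-lines. So $\omega$ is single-valued on each of the half-planes $\log|z|>\log|p|$ and $\log|z|<\log|q|$, with the lifts of $\Sigma$ removed. The two determinations agree on the segment, and hence on the common strip. So $\omega$ is a single-valued function of $\log z$. Lemma \ref{pair}, applied to the segment from $\log p$ to $\log q+2\pi i$, shows that $\omega=-g_q'/g_q$ near both lifts of $q$. Thus $\omega$ has period $2\pi i$ in $\log z$. It is therefore single-valued on $\C^*\setminus\Sigma$.

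By Lemma \ref{pair} again, any nonzero $f_a$ of $X_0$ can be compared with $g_q$, and any nonzero $g_b$ with $f_p$. This gives $f_a'=\omega f_a$ and $g_b'=-\omega g_b$. By Lemma \ref{base}, $c'-\omega c$ has no jumps inside the circle, and $(1/c)'+\omega/c$ has none outside. Put $\psi=(c'/c-\omega)/\rho$ near $S^1$. Then (\ref{crit2}) holds, and it continues $\psi$ to a single-valued function on $\C^*\setminus\Sigma$.

Finally, (\ref{crit2}) shows that $c^\sigma-c$ solves $u'=\omega u$, and that $1/c^\tau-1/c$ solves $u'=-\omega u$. Their product is therefore constant. Since $c=\rho_+^2/\rho=\rho/\rho_-^2$, this product is (\ref{test}). \qed

\subsection{Growth conditions}

Keep the hypotheses of Theorem \ref{nec}, and suppose in addition that $\rho$ is tame or that $\rho'/\rho$ is algebraic. Then $\omega$ is rational. To see this, let $h=\exp\int\omega$. By the proof above, $h$ is a linear combination of branches of $c$, and $1/h$ is a linear combination of branches of $1/c$. By ($*$), the harmonic function $\log|h|$ is bounded in absolute value, in sectors, by a power of the local parameter. The same is then true of its gradient. So the single-valued function $\omega$ has only poles.

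\pf{Proof of Theorem \ref{main}} Only (ii)$\Rightarrow$(iii) remains. We have just seen that $\omega$ is rational. By ($*$) and tameness, the single-valued function $\psi=(c'/c-\omega)/\rho$ grows at most like a power at each singular point. So it is rational. \qed

\pf{Proof of Corollary \ref{alg}} In both parts, $\rho$ satisfies (F).

{\bf(i)} The weight is tame. If it is not branched inside the circle, then $\rho_-=\rho/\rho_+$ is single-valued with at most power growth, so it is rational. The same holds for $\rho_+$ outside. In view of Theorem \ref{main}, and by duality, it remains to show that $\rho$ has finite order when $\rho_-$ is rational.

In that case $c$ is meromorphic in the closed disc. So for large $n$, $Y_{12}$ and $Y_{22}$ lie in a fixed finite-dimensional space of rational functions. Equations (\ref{WH}) and their duals become a finite linear system, whose determinant tends to $1$. Its coefficients are polynomials in $n$, in the powers $a^n$ of the poles of $c$, and in finitely many sequences $[R/c]_n$ with $R$ rational.

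Since $c'/c$ is algebraic, each $R/c$ solves a linear differential equation with polynomial coefficients. So each of these sequences solves a linear recursion with polynomial coefficients. Hence all shifts of $x_n,y_n$ are rational in a fixed finite set of sequences, and $\rho$ has finite order.

{\bf(ii)} Here $\omega$ is rational. We have $\psi\ne0$, since otherwise $c'/c$, and with it $\rho'/\rho$, would be rational. Put $\chi=c'/c-\omega=\psi\rho$. By ($*$), every branch of $\chi$ has a convergent Puiseux expansion at each point of the sphere. So the single-valued function $\psi'/\psi=\chi'/\chi-\rho'/\rho$ is rational. Thus $\psi=\psi_0e^{-R}$, with $\psi_0$ and $R$ rational. The function $R$ has no pole on $S^1$, because $\psi$ is meromorphic there.

The weight $\rho_0=e^{-R}\rho=\chi/\psi_0$ satisfies (\ref{crit}) with rational coefficients. It remains to show that $\chi$ is algebraic. The function $\chi'/\chi$ is algebraic, so the loops in some subgroup of finite index multiply $\chi$ by constants $\kappa$. If some $\kappa\ne1$, then $(\kappa-1)\chi$ is algebraic by ($*$). Otherwise $\chi$ has finitely many branches, all with Puiseux expansions, and again it is algebraic. \qed

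\section{Special weights}

\subsection{Weights with quadratic logarithmic derivative}

Let $\log\rho$ be holomorphic near $S^1$. Suppose $\rho'/\rho$ has degree $2$ over $\C(z)$, with branch points on both sides of the circle. {\em Then $\rho$ does not have finite order.}

Indeed, choose $\sigma$ and $\tau$ so that each exchanges the two values of $\rho'/\rho$. Then $u=\rho/\rho^\sigma$ is not constant, and $\rho/\rho^\tau=\kappa u$ with a constant $\kappa\ne0$. So $(1-u)(1-\kappa u)$ is not constant, and (\ref{test}) fails. An example is
$$\rho=\exp\Bigl(t\sqrt{(1-\xi z)(1-\xi z^{-1})}\Bigr),\qquad t\ne0,\quad 0<\xi<1 .$$

\subsection{Weight $\lambda-(1-\xi z)^{-1/2}(1-\xi z^{-1})^{1/2}$}

Let $0<\xi<1$. For $\lambda=0$ this is, up to sign, the symbol of the diagonal correlations of the Ising model. It is of the form (\ref{avm}), so the recursions of \cite{AvM,B} apply to the determinants of its Toeplitz matrices. For general $\lambda$, the $I_n$ are the characteristic polynomials of the same matrices. Section 5.1 applies for every $|\lambda|>1$. For these $\lambda$, the sequences $x_n,y_n$ satisfy no recursion (\ref{rec}) of any length.

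\subsection{An algebraic weight with $\psi\ne0$}

Let $\beta>1$, and put
$$
u=\sqrt{1-z/\beta},\qquad w=\frac{1-u}{1+u},\qquad r_1=\sqrt{1-\alpha w},\qquad r_2=\sqrt{1-\alpha/w},
$$
where $0<\alpha<\min_{|z|=1}|w|$. Consider
$$\rho=\frac{u\,r_2}{r_1+r_2}.$$
Up to constants, $\rho_+=u/r_1$ and $\rho_-=r_1r_2/(r_1+r_2)$. The second factor is holomorphic for $|z|\ge1$ because it is invariant under $w\leftrightarrow1/w$. With $s=r_2/r_1$, we find
$$
\frac{c'}{c}=\Bigl(\log\frac{u}{r_1r_2}\Bigr)'+\frac{s'}{su}\,\rho .
$$
Both coefficients are rational in $w$ and invariant under $w\leftrightarrow1/w$, so they are rational in $z$. Hence $\rho$ has a rational recursion. For suitable loops, $\rho/\rho^\sigma=(r_2-r_1)/(r_1+r_2)$ and $\rho/\rho^\tau=-r_2/r_1$. So $\rho$ is branched on both sides, $\rho'/\rho$ is not rational, and the constant in (\ref{test}) is $2$.

\section{Appendix: two lemmas on singularities}

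\begin{lemma}\label{isotopy}
Let $\Sigma_1\subset\Gamma$ be finite and nonempty. Let $\Omega$ be the complement in $(\C^*)^N$ of the hypersurfaces $u_i=p$, $p\in\Sigma_1$, and of some of the diagonals $u_i=u_j$. Let $\pi(u)=\prod u_i^{\varepsilon_i}$, with $\varepsilon_i=\pm1$. Suppose $\phi$ is holomorphic near a torus $\{|u_i|=r_i\}\subset\Omega$ and continues along all paths in $\Omega$. Then the means $a_n$ of $\pi^n\phi$ over this torus define an element of $\HR_\theta$, for either sign of $n$.
\end{lemma}

\pf{Proof} Let $Z=\pi(\Sigma_1^N)$. At a point $u\in(\C^*)^N$ with $\pi(u)\notin Z$, group together the equal coordinates. Some group has its value outside $\Sigma_1$ and has nonzero total exponent. Otherwise we could move all values into $\Sigma_1$ without changing $\pi(u)$.

Scaling this group gives a lift of $z\pl_z$ through $\pi$. Near $u$, it is tangent to all the removed hypersurfaces. A partition of unity combines these local lifts into a smooth lift over $\C^*\setminus Z$, tangent to the hypersurfaces and bounded in logarithmic coordinates. So compact cycles in the fibres of $\pi|_\Omega$ can be transported along every path in $\C^*\setminus Z$.

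Now $\sum_{n\in\Z}a_nz^{-n}$ is the integral of $\phi$, against the invariant holomorphic volume form, over a compact cycle in $\pi^{-1}(z)$. It therefore continues along all such paths. By the remark preceding ($*$), so do its two halves. \qed

\begin{lemma}\label{disjoint}
Let $c_i,\phi_i\in\RR$, and suppose $\sum c_i\Lambda^k\phi_i=0$ for all $k\in\Z$. Then $\sum c_i\otimes\phi_i=0$ in $\RR\otimes_\C\RR$.
\end{lemma}

\pf{Proof} The tensors satisfying the hypothesis form an ideal. Let $t=\sum(v^n\otimes w^n)t_{v,w}$ belong to it, with $t_{v,w}\in\SR\otimes\SR$. Fix the product $vw$, and evaluate the minors at a small $\zeta\ne0$. We get
$$
\sum_w\int_0^\zeta(we^\eta)^k\,t_{v,w}(\zeta-\eta,\eta)\,d\eta=0\qquad(k\in\Z),
$$
where each integrand is a hyperfunction supported on $[0,\zeta]$. The arcs $we^{[0,\zeta]}$ are disjoint. By Runge's theorem, each of these hyperfunctions vanishes. On the open segment, this says that the tensor of minors vanishes. Hence
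$$\bigl((\mon-1)\otimes(\mon-1)\bigr)t=0 .$$

The class $\chi$ of $\zeta^{-1/2}$ is a unit of $\RR$, whose inverse is a multiple of the class of $\zeta^{-3/2}$. It satisfies $\mon\chi=-\chi$. Apply the last identity to the products of $t$ with $\chi\otimes1$, $1\otimes\chi$ and $\chi\otimes\chi$. This gives $\bigl((\mon\pm1)\otimes(\mon\pm1)\bigr)t=0$ for all four choices of signs. So $t=0$. \qed

\end{document}
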